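\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}

\title{Operator growth bounds from damped paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Lucas bounded the commutator $[A(t),B]$ by a sum over irreducible paths on the factor graph of the Hamiltonian. We prove a path bound that is strictly smaller on every connected factor graph, at every $t>0$ and in every Schatten norm. In Laplace form, it replaces the weight $2h/\lambda$ of a coupling of strength $h$ by $2h/\sqrt{\lambda^2+4h^2}$. For arbitrary nearest-neighbor chains, a second argument lowers the operator-norm Lieb-Robinson velocity from $2\e h\approx5.44h$ to $4.5h$. Free fermions show that no value below $4h$ is possible. At distance two we find the optimal bound exactly, and free fermions attain it. We do not settle whether the optimal velocity equals $4h$.
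\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Speed of Operator Growth}
How soon can an operator on one site of a quantum lattice fail to commute with an operator on another? Lieb and Robinson showed that the time required grows linearly with the distance \cite{LR}. The velocity in their bound enters estimates of ground state correlation lengths \cite{HK} and of simulation errors, among many other applications \cite{CLY}, so one would like to know its best value.

Suppose we are given only the supports and norms of the terms in $H=\sum_XH_X$. In this generality, the benchmark is the theorem of Chen and Lucas \cite[Theorem 3]{CL}:
\begin{equation}\label{eq:CL}
\frac{\|[A_i(t),B_j]\|}{2\|A_i\|\|B_j\|}\le\sum_{\Gamma\in\CS_{ji}}\frac{(2t)^{\ell(\Gamma)}}{\ell(\Gamma)!}\prod_{X\in\Gamma}\|H_X\|,
\end{equation}
where $\CS_{ji}$ is the set of irreducible paths from $i$ to $j$. For a chain with bonds of norm at most $h$, the right side at distance $r$ is at most $(2ht)^r/r!$, which gives the velocity $2\e h$. The same paper exhibits a solvable chain with velocity $4h$, and asks when (\ref{eq:CL}) can be optimal at a fixed positive time.

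In the Frobenius norm, the gap between $4h$ and $2\e h$ has been closed in favor of $4h$ by the quantum walk method \cite{Lucas,Tran,CLY}. That method rests on orthogonal projections and does not control the operator norm. Later refinements in operator norm exploit the commutation relations of particular models \cite{WH}, weak bonds \cite{Baldwin} or randomness \cite{Chen}, or concern the shape of the tails \cite{McDonough}. We know of no earlier velocity below $2\e h$ that holds in operator norm for all chains.

\subsection{Summary of this Paper}
We first describe the ideas informally; precise statements begin in Section \ref{sec:formalism}.

The bound (\ref{eq:CL}) ignores depletion: amplitude that has crossed a bond is counted as still available to cross it again. We put depletion in by hand, by comparing the true dynamics with auxiliary dynamics that contain a damping term. The price of this term adds in quadrature to the norm of a commutator. Weak damping therefore gains at first order and costs only at second order.

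The result is a new path bound (Theorem \ref{thm:paths}), with one free damping rate for each coupling. It reduces to (\ref{eq:CL}) when all rates vanish. Small positive rates always do better, so (\ref{eq:CL}) is never attained at a positive time (Corollary \ref{cor:strict}). Optimizing the rates gives, for every $\lambda>0$,
\begin{equation}\label{eq:intro}
\frac{\|[A_i(t),B_j]\|}{2\|A_i\|\|B_j\|}\le \e^{\lambda t}\sum_{\Gamma\in\CS_{ji}}\prod_{X\in\Gamma}\frac{2\|H_X\|}{\sqrt{\lambda^2+4\|H_X\|^2}} .
\end{equation}
No coupling has weight above one, however strong it is. Consequently, independent and identically distributed bond strengths give a linear light cone on any graph of bounded degree, with no moment assumption (Corollary \ref{cor:random}).

For chains we go further, using the geometry of pairs of reflections. At distance two, the optimal bound is exactly $\sin^2(\sqrt2\,ht)$ until this reaches one (Theorem \ref{thm:two}). At any distance $r$ we prove (Theorem \ref{thm:chain})
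\begin{equation}
\frac{\|[A_0(t),B_r]\|}{2\|A_0\|\|B_r\|}\le\exp\left[\frac{4.5\,ht-r+1}{2}\right].
\end{equation}
The local dimensions, the on-site terms and the time dependence are all arbitrary. This removes about two thirds of the gap between $2\e h$ and $4h$. It falls short of the statement one would most like, that the optimal velocity is $4h$; we return to this in Section \ref{sec:epilogue}.

\section{Preparatory Formalism}\label{sec:formalism}

\subsection{Heisenberg Operator Evolution}
Let $V$ be a finite set of sites, each carrying a finite-dimensional Hilbert space. Let $F$ be a finite family of nonempty subsets of $V$, called \emph{factors}. We consider
\begin{equation}
H(t)=\sum_{X\in F}H_X(t),\qquad \|H_X(t)\|\le h_X,
\end{equation}
where $H_X(t)$ is Hermitian and supported in $X$, and $h_X>0$. We assume continuity in $t$; the piecewise continuous case follows by approximation. Write $\CL_XO=\ii[H_X(t),O]$ and $\CL=\sum_X\CL_X$. If $U_t$ is the propagator, then $A(t)=U_t^\dagger AU_t$. Throughout, $t\ge0$.

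We write $\|\cdot\|_p$ for the Schatten norms, $1\le p\le\infty$, and $\|\cdot\|$ for the operator norm. Let $\mathbb P_j$ be the Frobenius-orthogonal projection whose kernel consists of the operators acting trivially on $j$. As in \cite{CL}, for $i\ne j$ and operators $A_i,B_j$ supported on $i,j$, we study
\begin{equation}
C_{ij}(t)=\frac{\|\mathbb P_jA_i(t)\|_2}{\|A_i\|_2},\qquad
\hat C^{(p)}_{ij}(t)=\sup_{B_j}\frac{\|[A_i(t),B_j]\|_p}{2\|A_i\|_p\|B_j\|}.
\end{equation}

The following elementary estimate is an operator form of the Bernstein-Szeg\H{o} inequality for functions of exponential type \cite{DS}.

\begin{lemma}\label{lem:quad}
For real $\alpha$ and any operator $O$, $\ \|(\alpha+\CL_X)O\|_p\le\sqrt{\alpha^2+4h_X^2}\,\|O\|_p$.
\end{lemma}
\begin{proof}
We have $(\alpha+\CL_X)O=(\frac\alpha2+\ii H_X)O+O(\frac\alpha2-\ii H_X)$. Both bracketed operators are normal, with eigenvalues of modulus at most $\frac12\sqrt{\alpha^2+4h_X^2}$.
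\end{proof}

\subsection{Paths on the Factor Graph}
A \emph{path from $i$} is a sequence of factors $\Gamma=(X_1,\dots,X_\ell)$ such that
\begin{itemize}
\item $i\in X_k$ if and only if $k=1$;
\item for $k<m$, $X_k\cap X_m\neq\emptyset$ if and only if $m=k+1$.
\end{itemize}
We write $\ell(\Gamma)=\ell$. The path is an \emph{irreducible path from $i$ to $j$} if, in addition, $j\in X_k$ exactly when $k=\ell$. These paths form the set $\CS_{ji}$ of \cite{CL}. They contain no one-site factors. For two-body interactions they are the self-avoiding walks from $i$ to $j$.

\section{General Factor Graphs}

\subsection{Evolution with Resets}
Fix rates $\alpha_X\ge0$ and put $\beta_X=\sqrt{\alpha_X^2+4h_X^2}$. Our hypotheses are unchanged if the time dependence of $H$ is reversed. In this section we may therefore take $A_i(t)$ to be the solution of $\dot O=\CL O$ with $O(0)=A_i$.

As in \cite{CL}, we compare $A_i(t)$ with evolutions that avoid a set $W\subseteq V$. The new feature is that a coupling which touches $W$ is not simply deleted. It is replaced by a \emph{reset}, at rate $\alpha_Y$, to the evolution that also avoids its support $Y$. Define $O^W(t)$, for all $W$ simultaneously, by
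\begin{equation}\label{eq:reset}
\dot O^W=\sum_{Y\cap W=\emptyset}\CL_YO^W+\sum_{Y\cap W\ne\emptyset}\alpha_Y\left(O^{W\cup Y}-O^W\right),\qquad
O^W(0)=\begin{cases}A_i&i\notin W,\\0&i\in W.\end{cases}
\end{equation}
Here and below, $Y$ runs over $F$. Clearly $O^\emptyset(t)=A_i(t)$. Downward induction on $W$ shows that $O^W(t)$ acts trivially on $W$. For $S\subseteq V$, set $D^{W,S}=O^W-O^{W\cup S}$.

\begin{proposition}\label{prop:diff}
For all $W,S\subseteq V$,
\begin{equation}\label{eq:diff}
\dot D^{W,S}=\sum_{Y\cap W=\emptyset}\CL_YD^{W,S}
+\sum_{Y\cap W\ne\emptyset}\alpha_Y\left(D^{W\cup Y,S}-D^{W,S}\right)
+\sum_{\substack{Y\cap W=\emptyset\\ Y\cap S\ne\emptyset}}(\alpha_Y+\CL_Y)D^{W\cup S,Y}.
\end{equation}
\end{proposition}
\begin{proof}
Subtract (\ref{eq:reset}) for $W\cup S$ from (\ref{eq:reset}) for $W$. A factor that misses $W\cup S$ contributes its term in the first sum. A factor that meets $W$ contributes its term in the second. A factor that meets $S$ but not $W$ contributes
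\[
\CL_YO^W+\alpha_YD^{W\cup S,Y}=\CL_YD^{W,S}+\CL_YO^{W\cup S}+\alpha_YD^{W\cup S,Y}.
\]
Finally, $\CL_YO^{W\cup S}=\CL_YD^{W\cup S,Y}$, because $O^{W\cup S\cup Y}$ acts trivially on $Y$.
\end{proof}

\subsection{Bounds from Damped Paths}
Our first main result is the following.

\begin{theorem}\label{thm:paths}
For $i\ne j$, any rates $\alpha_X\ge0$ and any $1\le p\le\infty$, both $C_{ij}(t)$ and $\hat C_{ij}^{(p)}(t)$ are at most
\begin{equation}\label{eq:main}
\sum_{(X_1,\dots,X_\ell)\in\CS_{ji}}\ \int\limits_{0=t_0\le t_1\le\dots\le t_\ell\le t}\mathrm dt_1\cdots\mathrm dt_\ell\ \prod_{k=1}^\ell\sqrt{\alpha_{X_k}^2+4h_{X_k}^2}\ \e^{-\alpha_{X_k}(t_k-t_{k-1})}.
\end{equation}
\end{theorem}

\begin{proof}
There are three steps. (\emph1) We find a recursion for path sums that avoid a set $W$. (\emph2) We show that these sums dominate the differences $D^{W,X}$. (\emph3) We specialize to the target site. Normalize $\|A_i\|_p=1$.

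\emph{Step 1:} For $i\notin W$, let $\mathcal P(W,X)$ be the set of paths $(X_1,\dots,X_\ell)$ from $i$ with $X_\ell=X$ and with $X_1,\dots,X_{\ell-1}$ disjoint from $W$. For $i\in W$, let it be empty. With $e_X(t)=\e^{-\alpha_Xt}$ and $*$ denoting convolution on $[0,\infty)$, define
\[
u^{W,X}=\sum_{(X_1,\dots,X_\ell)\in\mathcal P(W,X)}\beta_{X_1}\cdots\beta_{X_{\ell-1}}\ e_{X_1}*\cdots*e_{X_\ell}.
\]
Enlarging $W$ can only decrease $u^{W,X}$. If $i\in X\setminus W$, the only path is $(X)$. If $i\notin W\cup X$, deleting the last factor is a bijection from $\mathcal P(W,X)$ to the union of the sets $\mathcal P(W\cup X,Y)$, over all $Y$ that meet $X$ and miss $W$. In every case,
\begin{equation}\label{eq:u}
\dot u^{W,X}=-\alpha_Xu^{W,X}+\sum_{\substack{Y\cap W=\emptyset\\Y\cap X\ne\emptyset}}\beta_Yu^{W\cup X,Y},\qquad u^{W,X}(0)=\|D^{W,X}(0)\|_p.
\end{equation}

\emph{Step 2:} We claim that
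\begin{equation}\label{eq:claim}
\|D^{W,X}(t)\|_p\le u^{W,X}(t)\qquad\text{whenever }X\cap W\ne\emptyset.
\end{equation}
We use downward induction on $W$. If $X\subseteq W$, then $D^{W,X}=0$, so assume otherwise. Abbreviate $D=D^{W,X}$ and $u=u^{W,X}$, and take $S=X$ in (\ref{eq:diff}).

In the second sum, factors contained in $W$ contribute nothing. Let $\gamma$ be the sum of $\alpha_Y$ over the remaining factors of that sum, one of which is $X$. For $Y=X$ we have $D^{W\cup X,X}=0$; this is the source of the damping. For each of the others, induction gives $\|D^{W\cup Y,X}\|_p\le u^{W\cup Y,X}\le u$. The third sum is bounded by Lemma \ref{lem:quad} and induction. Hence
\[
\Big\|\dot D+\gamma D-\sum_{Y\cap W=\emptyset}\CL_YD\Big\|_p\le(\gamma-\alpha_X)u+\sum_{\substack{Y\cap W=\emptyset\\Y\cap X\ne\emptyset}}\beta_Yu^{W\cup X,Y}=\dot u+\gamma u,
\]
by (\ref{eq:u}). Hamiltonian evolution preserves $\|\cdot\|_p$, so Duhamel's formula gives
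\[
\|D(t)\|_p\le\e^{-\gamma t}u(0)+\int_0^t\e^{-\gamma(t-s)}\big(\dot u(s)+\gamma u(s)\big)\,\mathrm ds=u(t).
\]

\emph{Step 3:} Now let $D=D^{\emptyset,\{j\}}$. Then $D(0)=0$, and (\ref{eq:diff}) reads
\[
\dot D=\CL D+\sum_{Y\ni j}(\alpha_Y+\CL_Y)D^{\{j\},Y}.
\]
By Lemma \ref{lem:quad} and (\ref{eq:claim}), $\|D(t)\|_p\le\sum_{Y\ni j}\beta_Y\int_0^tu^{\{j\},Y}$. This equals (\ref{eq:main}), since $\CS_{ji}$ is the disjoint union of the sets $\mathcal P(\{j\},Y)$ with $Y\ni j$. As $O^{\{j\}}$ acts trivially on $j$, we have $[A_i(t),B_j]=[D(t),B_j]$ and $\mathbb P_jA_i(t)=\mathbb P_jD(t)$. Both bounds follow.
\end{proof}

\subsection{Comparison with Undamped Paths}
Setting every $\alpha_X=0$ in (\ref{eq:main}) recovers (\ref{eq:CL}), with $h_X$ in place of $\|H_X\|$. This is never the best choice.

\begin{corollary}\label{cor:strict}
If $t>0$ and $\CS_{ji}\neq\emptyset$, the infimum of (\ref{eq:main}) over the rates is strictly smaller than its value at zero rates.
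\end{corollary}
\begin{proof}
Take all rates equal to $\alpha$. The integrand is then $\e^{-\alpha t_\ell}\prod_k(2h_{X_k}+\mathrm O(\alpha^2))$, whose derivative at $\alpha=0$ is negative for $t_\ell>0$.
\end{proof}

\begin{corollary}\label{cor:laplace}
For every $\lambda>0$,
\begin{equation}\label{eq:laplace}
C_{ij}(t),\ \hat C^{(p)}_{ij}(t)\le\e^{\lambda t}\sum_{\Gamma\in\CS_{ji}}\prod_{X\in\Gamma}\frac{2h_X}{\sqrt{\lambda^2+4h_X^2}}.
\end{equation}
\end{corollary}
\begin{proof}
Insert the factor $\e^{\lambda(t-t_\ell)}\ge1$ in (\ref{eq:main}) and drop the constraint $t_\ell\le t$. Each path then contributes $\e^{\lambda t}\prod_X\beta_X/(\lambda+\alpha_X)$. Choose $\alpha_X=4h_X^2/\lambda$.
\end{proof}

The same manipulation applied to (\ref{eq:CL}) gives the weights $2h_X/\lambda$. Suppose all $h_X=h$, on any lattice. Whenever the undamped Laplace bound yields $\e^{\lambda t-\kappa r}$ with $\lambda>2h$, (\ref{eq:laplace}) yields the same decay with $\lambda$ replaced by $\sqrt{\lambda^2-4h^2}$. On a chain, taking $\lambda=4h$ in (\ref{eq:laplace}) already gives the velocity $8h/\log5<4.98h$ in every Schatten norm.

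\begin{corollary}\label{cor:random}
Consider two-body couplings on the edges of a graph of maximum degree $k$, with graph distance $d$. Let the bounds $h_X$ be independent and identically distributed in $(0,\infty)$. For every $\kappa>0$ there is a finite $\lambda$, depending only on $\kappa$, $k$ and the law of $h_X$, such that the right side of (\ref{eq:laplace}) has expectation at most $\e^{\lambda t-\kappa d(i,j)}$.
\end{corollary}
\begin{proof}
By dominated convergence, $z=\mathbb E\big[2h_X/\sqrt{\lambda^2+4h_X^2}\big]$ tends to zero as $\lambda\to\infty$. Choose $\lambda$ with $kz\le\e^{-\kappa}/2$. There are at most $k^\ell$ paths of length $\ell$, and each uses distinct edges. The expectation is thus at most $\e^{\lambda t}\sum_{\ell\ge d(i,j)}(kz)^\ell\le\e^{\lambda t-\kappa d(i,j)}$.
\end{proof}

By contrast, the undamped bound has infinite expectation if $\mathbb E[h_X]=\infty$. In one dimension, Baldwin \emph{et al.}\ \cite{Baldwin} previously showed that any chosen set of bonds can be omitted from the Lieb-Robinson product. The saturating weights in (\ref{eq:laplace}) achieve a similar effect on all factor graphs.

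\section{Spin Chains}

\subsection{The Extremal Problem}\label{sec:extremal}
Consider sites $0,\dots,r$, with arbitrary on-site terms and with bonds $H_n(t)$ between $n-1$ and $n$ obeying $\|H_n(t)\|\le h$. Longer chains are included, since the sites beyond either end may be merged with that end. Define
\begin{equation}
G_r(t)=\sup\ \tfrac12\|[A,B(t)]\|,
\end{equation}
where the supremum is over all local dimensions, all such Hamiltonians, and all contractions $A$ on site $0$ and $B$ on site $r$. By left-right symmetry, it does not matter which operator is evolved. Let $v_*$ be the infimum of those $v$ for which $G_r(t)\le c\,\e^{\kappa(vt-r)}$ for some $c,\kappa>0$ and all $r,t$.

We make two reductions. First, passing to the interaction picture removes the on-site terms and preserves all supports and norms. Second, we may assume that $A$ and $B$ are \emph{reflections}, that is, Hermitian unitaries. Indeed, add a qubit at each end and replace $A$ by $|0\rangle\langle1|\otimes A+|1\rangle\langle0|\otimes A^\dagger$, and likewise $B$. The old commutator is a block of the new one. Then use that every Hermitian contraction is a convex combination of reflections.

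For lower bounds we use the free fermion example of \cite{CL}, in a rotated basis. Take $H_n=h\sigma^x_{n-1}\sigma^z_n$, and let $\gamma_n=(\prod_{m<n}\sigma^y_m)\sigma^z_n$, which are anticommuting reflections. Direct computation gives $\gamma_0(t)=\sum_n\phi_n(t)\gamma_n$, with
\begin{equation}\label{eq:walk}
\dot\phi_n=2h(\phi_{n-1}-\phi_{n+1}),\qquad \tfrac12\|[\gamma_0(t),\sigma^x_r]\|=\Big(\sum_{n\ge r}\phi_n^2\Big)^{1/2}.
\end{equation}
As the chain is extended in both directions, $\phi_n(t)$ tends to the Bessel function $\mathrm J_n(4ht)$. Since $\mathrm J_r(r)$ is of order $r^{-1/3}$, we get $v_*\ge4h$.

In the proofs below we choose units in which $2h=1$.

\subsection{The Optimal Bound at Distance Two}

\begin{theorem}\label{thm:two}
For $0\le t\le\pi/(2\sqrt2\,h)$, $\ G_2(t)=\sin^2(\sqrt2\,ht)$.
\end{theorem}

For comparison, (\ref{eq:CL}) gives $2h^2t^2$. The theorem also applies to two leaves of a star graph, since all other sites can be merged with the center.

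\begin{proof}
On three sites, (\ref{eq:walk}) gives $\phi_2(t)=\sin^2(\sqrt2\,ht)$, so only the upper bound needs proof. It is trivial at the endpoints. Fix $T$ with $\xi=T/\sqrt2\in(0,\pi/2)$.

Add an idle qubit and put $\hat A=\sigma^x\otimes A$ and $\hat B=\sigma^z\otimes B$. These reflections anticommute. The Hermitian operator
\[
\{\hat A,\hat B(T)\}=-\ii\sigma^y\otimes[A,B(T)]
\]
commutes with $\hat A$. Take a joint unit eigenvector $\Psi$ for its eigenvalue of largest modulus. After changing the signs of $A$ and $B$ if needed, $\hat A\Psi=\Psi$ and $\langle\Psi|\hat B(T)|\Psi\rangle=\frac12\|[A,B(T)]\|$.

Let $u$ and $w$ be the expectations of $\hat A$ and $\hat B$ in the state $U_t\Psi$. We must bound $w$ at time $T$. Initially $u=1$ and $w=0$. Moreover $1-u=\frac12\|(1-\hat A)U_t\Psi\|^2=\mathrm O(t^2)$.

We use a standard fact (see, e.g., \cite{WW}): mutually anticommuting Hermitian contractions $R_k$ obey $\sum_k\langle R_k\rangle^2\le1$. It holds because $(\sum_kx_kR_k)^2\le\sum_kx_k^2$ for real $x_k$. The contraction $\ii[H_1,\hat A]$ anticommutes with $\hat A$. It also anticommutes with $\hat B$, because $H_1$ commutes with $\hat B$. The same statements hold for $\ii[H_2,\hat B]$. Therefore
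\[
|\dot u|,\ |\dot w|\le y:=\sqrt{1-u^2-w^2}.
\]

Put $x=t/\sqrt2\in(0,\xi]$ and
\[
\Phi(x)=\sin\xi\,\big[(w-1)\tan x+(1-u)\cot x\big]+(u+w)\cos\xi.
\]
The coefficients of $w$ and $-u$ in $\Phi$ are $\sin\xi\tan x+\cos\xi$ and $\sin\xi\cot x-\cos\xi$. Both are nonnegative, and their sum is $\sin\xi/(\sin x\cos x)$. Hence
\[
\frac{\mathrm d\Phi}{\mathrm dx}\le\frac{\sin\xi}{\sin^2x\cos^2x}\left[w\sin^2x+u\cos^2x+\sqrt2\,y\sin x\cos x-1\right]\le0,
\]
where the last step is the Cauchy-Schwarz inequality for two unit vectors. Thus $\Phi(\xi)\le\Phi(0^+)=\cos\xi$. This rearranges to $w\le\sin^2\xi$ at time $T$.
\end{proof}

\subsection{The Lieb-Robinson Velocity}
We come to our second main result.

\begin{theorem}\label{thm:chain}
For all $r\ge1$ and $t\ge0$,
\begin{equation}
G_r(t)\le\exp\left[\frac{4.5\,ht-r+1}{2}\right].
\end{equation}
In particular, $4h\le v_*\le4.5h$.
\end{theorem}

\begin{proof}
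We strengthen the statement so that it can be proved by induction along the chain. For a reflection supported on sites $\ge n$, the stronger statement keeps track of its angle from a reflection supported on sites $\ge n+1$. (\emph1) We show that this angle controls the commutator with the next bond. (\emph2) We show that the operators produced by that commutator can again be expressed through pairs of reflections. (\emph3) We exhibit a weight function of the angle obeying a differential inequality. (\emph4) A maximum principle, of the kind used in optimal control, completes the induction.

\emph{Step 1:} For reflections $M$ and $Q$, the operator $K=\frac12\{M,Q\}$ commutes with both, as in the theory of two subspaces \cite{Halmos}. Define the angle $\angle(M,Q)\in[0,\pi]$ by letting its cosine be the smallest eigenvalue of $K$. Equivalently, it is the largest spherical distance between $M\chi$ and $Q\chi$ over unit vectors $\chi$. It is therefore a metric, and $\|M-Q\|=2\sin\frac12\angle(M,Q)$.

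\begin{lemma}\label{lem:angle}
Let $\theta=\angle(M,Q)\le\pi/2$ and $N=KM-Q$.
\begin{enumerate}
\item[(a)] For small $\epsilon\ge0$, the reflection $M'=\operatorname{sgn}(M+\epsilon Q)$ obeys $M'=M-\epsilon N+\mathrm O(\epsilon^2)$ and $\angle(M',Q)=\theta-\epsilon\sin\theta+\mathrm O(\epsilon^2)$.
\item[(b)] Let $R$ be Hermitian, with $\|R\|\le\frac12$ and $[R,Q]=0$, and put $E=\ii[R,M]$. For real $x,y,z$,
\[
\|xM+yN+zE\|^2\le x^2+(y^2+z^2)\sin^2\theta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $M'=(M+\epsilon Q)(1+2\epsilon K+\epsilon^2)^{-1/2}$, which gives the first expansion. Also $\frac12\{M',Q\}=(K+\epsilon)(1+2\epsilon K+\epsilon^2)^{-1/2}$. For $\epsilon<1$ this is an increasing function of $K\in[-1,1]$. Hence $\angle(M',Q)=\arg(\e^{\ii\theta}+\epsilon)$, which gives the second.

(b) Both $N$ and $E$ anticommute with $M$, so it suffices to treat $x=0$. Let $\Pi_\pm=\frac12(1\pm M)$ and $Z=-yQ+2\ii zR$. Then $Z$ commutes with $Q$, and $Z^\dagger Z=y^2+4z^2R^2\le y^2+z^2$. The Hermitian operator $yN+zE$ is block off-diagonal, with block
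\[
\Pi_-(yN+zE)\Pi_+=\Pi_-Z\Pi_+=\tfrac12\Pi_-[Z,M-Q\cos\theta]\Pi_+.
\]
Since $(M-Q\cos\theta)^2=1+\cos^2\theta-2K\cos\theta\le\sin^2\theta$, this block has norm at most $\|Z\|\sin\theta$.
\end{proof}

\emph{Step 2:} Let $\CA_n$ be the algebra of operators supported on sites $n,\dots,r$. Adjoin one idle qubit, and let $\CA_n^+$ be the algebra generated by $\CA_n$ and this qubit. For $M\in\CA_n^+$, write $M_0=\langle0|M|0\rangle\in\CA_n$ for its compression to the state $|0\rangle$ of the qubit. An \emph{$n$-pair} is a pair of reflections $M\in\CA_n^+$ and $Q\in\CA_{n+1}^+$. Its angle is $\angle(M,Q)$.

We need a theorem of Ando \cite{Ando}: if a matrix $T$ obeys $|\langle\chi|T|\chi\rangle|\le1$ for all unit vectors $\chi$, then there is a Hermitian matrix $Z$ with
$\left(\begin{smallmatrix}1+Z&T\\T^\dagger&1-Z\end{smallmatrix}\right)\ge0$.

\begin{lemma}\label{lem:dilate}
Let $P\in\CA_n^+$ and $S\in\CA_{n-1}^+$ be Hermitian, with $\|xP+yS\|^2\le x^2+y^2$ for all real $x,y$. For $0\le\varphi\le\pi$, there are $(n-1)$-pairs $(M^{(1)},Q)$ and $(M^{(2)},Q)$ of angle $\varphi$ such that
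\[
P_0\cos\varphi+S_0\sin\varphi=\tfrac12\big(M^{(1)}_0+M^{(2)}_0\big).
\]
\end{lemma}
\begin{proof}
The hypothesis passes to the compressions, so Ando's theorem applies to $T=P_0+\ii S_0$ in the matrix algebra $\CA_{n-1}$. It gives $1+\sigma^z\otimes Z+\sigma^x\otimes P_0-\sigma^y\otimes S_0\ge0$. Rotating the Pauli matrices, we find $Y\in\CA_{n-1}$ with
\[
\begin{pmatrix}1+P_0&Y\\Y^\dagger&1-P_0\end{pmatrix}\ge0,\qquad\tfrac12(Y+Y^\dagger)=S_0.
\]
Put $c_\pm=\sqrt{(1\pm P_0)/2}$. Positivity of this block matrix means that $Y=2c_+\Omega c_-$ for a contraction $\Omega\in\CA_{n-1}$. Write $\Omega=\frac12(\Omega_1+\Omega_2)$ with unitaries $\Omega_k\in\CA_{n-1}$, and define
\[
\Xi=\begin{pmatrix}c_+&-c_-\\c_-&c_+\end{pmatrix},\qquad
Q=\Xi^\dagger\begin{pmatrix}1&0\\0&-1\end{pmatrix}\Xi,\qquad
S^{(k)}=\Xi^\dagger\begin{pmatrix}0&\Omega_k\\\Omega_k^\dagger&0\end{pmatrix}\Xi.
\]
The unitary $\Xi$ depends only on $P_0$, so $Q\in\CA_n^+$. Each $S^{(k)}\in\CA_{n-1}^+$ is a reflection that anticommutes with $Q$. Moreover $Q_0=P_0$ and $\frac12(S^{(1)}_0+S^{(2)}_0)=S_0$. Take $M^{(k)}=Q\cos\varphi+S^{(k)}\sin\varphi$.
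\end{proof}

\emph{Step 3:} Set $\lambda=9/8$ and $q=0.6065<\e^{-1/2}$. For $0\le\theta\le1.3$, define
\begin{equation}
f(\theta)=q+0.679\,\theta-0.345\,\theta^2+0.043\,\theta^3,\qquad a(\theta)=\sqrt{f(\theta)^2+f'(\theta)^2}.
\end{equation}
Extend $f$ to $[0,\pi]$ by the constant value $f(1.3)$.

\begin{lemma}\label{lem:weight}
The function $f$ is nondecreasing and $f(1.3)>1$. On $[0,1.3]$,
\begin{equation}\label{eq:super}
\lambda f-f'+\sqrt3\,a\sin\theta>\frac{2f(\pi/6)}{q}\sin\theta.
\end{equation}
\end{lemma}
\begin{proof}
On $[0,1.3]$ we have $-0.69\le f''\le-0.35$ and $f'''=0.258$. Also $f'(1.3)=10^{-5}$ and $f(1.3)=1.000621$. This proves the first two claims.

Since $2f(\pi/6)/q=2.8808\ldots<2.881$, it suffices to show that
\[
\rho(\theta)=\lambda f-f'-(2.881-\sqrt3\,a)\sin\theta
\]
is positive. Direct evaluation gives the following values, rounded down:
\[
\begin{array}{c|cccccccccccccc}
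\theta&0&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1.0&1.1&1.2&1.3\\\hline
10^4\rho&33&129&148&127&92&59&36&28&33&51&78&112&151&196
\end{array}
\]
If $\rho''\le2$, then $\rho$ lies at most $2(0.1)^2/8=0.0025$ below its linear interpolation on this grid, and is therefore positive.

It remains to bound $\rho''$. As $f'$ is convex, its endpoint values give $f'\le0.68-0.52\theta$, so $\theta f'\le0.23$. Let $g=f+f''$. Then $g(0)=-0.0835$, $g(0.1)>0$ and $0<g'\le0.94$; in particular, $g\le\theta$.

From $aa'=f'g$ and $a(0)^2>0.828$, we obtain $a^2\ge0.828-2(0.68)(0.084)(0.1)>0.81$. Hence $a\ge0.9$ and $a'\le0.23/0.9<0.26$. Next, $aa''\le f''g+f'g'$, and $f''g$ is positive only for $\theta<0.1$. Thus
\[
a''\sin\theta\le\frac{(0.69)(0.084)(0.1)+(0.94)(0.23)}{0.9}<0.25.
\]
Combining these estimates,
\begin{align*}
\rho''&=\lambda f''-f'''+(2.881-\sqrt3\,a)\sin\theta+2\sqrt3\,a'\cos\theta+\sqrt3\,a''\sin\theta\\
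&\le-0.65+1.33\sin\theta+0.91\cos\theta+0.44<2.\qedhere
\end{align*}
\end{proof}

\emph{Step 4:} Fix the reflection $A$ on site $0$ and a unit vector $\psi$. For Hermitian $M\in\CA_0^+$, define the real linear functional
\[
\Delta_t(M)=\tfrac12\langle\psi|\,\ii[A,U_t^\dagger M_0U_t]\,|\psi\rangle.
\]
It obeys $|\Delta_t(M)|\le\|M\|$ and $\frac{\mathrm d}{\mathrm dt}\Delta_t(M)=\Delta_t(\ii[H(t),M])$. At $t=0$ it vanishes on $\CA_1^+$. We claim that for $0\le n\le r-1$, every $n$-pair and every $t\ge0$,
\begin{equation}\label{eq:induct}
\Delta_t(M)\le q^{n-1}\e^{\lambda t}f(\angle(M,Q)).
\end{equation}
For $n=0$ this holds because $f\ge q$.

Assume (\ref{eq:induct}) for $n-1$, and write $c(t)=q^{n-1}\e^{\lambda t}$. Applying it to pairs of angle zero gives
\begin{equation}\label{eq:a}
\Delta_t(M)\le c(t)\quad\text{for every reflection }M\in\CA_n^+.
\end{equation}
Applying it to the pairs of Lemma \ref{lem:dilate}, with $\varphi=\pi/6$, gives
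\begin{equation}\label{eq:b}
\Delta_t(\sqrt3P+S)\le c(t)\frac{2f(\pi/6)}{q}
\end{equation}
for all $P,S$ that satisfy the hypotheses of that lemma.

Suppose that (\ref{eq:induct}) fails for $n$ at some time $T'$. The ratio
\[
\frac{\Delta_t(M)}{c(t)f(\angle(M,Q))}
\]
is continuous on the compact set of $n$-pairs and times $t\in[0,T']$. It has a maximum $\Lambda>1$, attained at some pair $(M,Q)$ and time $T$. We have $T>0$, since $\Delta_0$ vanishes on $\CA_n^+$. Let $\theta=\angle(M,Q)$. By (\ref{eq:a}), $f(\theta)<1$, so $\theta<1.3$.

From now on $f$, $f'$ and $a$ without arguments are evaluated at $\theta$, and $c$ and the bonds are evaluated at $T$. Put
\[
N=KM-Q,\qquad E=\ii[H_n,M],\qquad b=\sqrt3f'/a,\qquad H_{>m}=\sum_{k>m}H_k.
\]
For small $s>0$, consider the competing $n$-pair
\[
M_s=\e^{\ii sH_{>n}}\operatorname{sgn}(M+sbQ)\,\e^{-\ii sH_{>n}},\qquad
Q_s=\e^{\ii sH_{>n+1}}Q\,\e^{-\ii sH_{>n+1}}.
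\]
The reflection $Q_s$ differs from $\e^{\ii sH_{>n}}Q\e^{-\ii sH_{>n}}$ in norm by at most $s\|[H_{n+1},Q]\|+\mathrm O(s^2)\le s+\mathrm O(s^2)$. Lemma \ref{lem:angle}(a) and the triangle inequality therefore give
\begin{equation}\label{eq:drift}
\angle(M_s,Q_s)\le\theta+s(1-b\sin\theta)+\mathrm O(s^2).
\end{equation}
The bonds $H_k$ with $k<n$ commute with $M$, and those with $k>n$ cancel against the conjugation in $M_s$. Thus
\[
\Delta_{T-s}(M_s)=\Delta_T(M)-s\,\Delta_T(E+bN)+\mathrm o(s).
\]
By maximality, the left side is at most $\Lambda c\,\e^{-\lambda s}f(\angle(M_s,Q_s))$, while $\Delta_T(M)=\Lambda cf$. Using (\ref{eq:drift}) and the monotonicity of $f$, and letting $s\to0$, we find
\begin{equation}\label{eq:first}
\Delta_T(E+bN)\ge\Lambda c\left[\lambda f-(1-b\sin\theta)f'\right].
\end{equation}

If $\theta=0$, then $M=Q$ and $E=N=0$, so (\ref{eq:first}) contradicts (\ref{eq:super}). If $\theta>0$, set
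\[
P=\frac1a\left(fM+\frac{f'}{\sin\theta}N\right)\in\CA_n^+,\qquad S=\frac{E}{\sin\theta}\in\CA_{n-1}^+.
\]
Since $H_n$ commutes with $Q$, Lemma \ref{lem:angle}(b) gives $\|xP+yS\|^2\le x^2+y^2$. Hence (\ref{eq:b}) applies. On the other hand, (\ref{eq:first}) gives
\begin{align*}
\sin\theta\ \Delta_T(\sqrt3P+S)&=\frac{\sqrt3f\sin\theta}{a}\Delta_T(M)+\Delta_T(E+bN)\\
&\ge\Lambda c\left[\lambda f-f'+\sqrt3\,a\sin\theta\right]>c\,\frac{2f(\pi/6)}q\sin\theta,
\end{align*}
where the last step uses (\ref{eq:super}) and $\Lambda>1$. This contradicts (\ref{eq:b}) and proves (\ref{eq:induct}).

Finally, $(\pm B,\pm B)$ is an $(r-1)$-pair of angle zero, so $|\Delta_t(B)|\le q^{r-1}\e^{\lambda t}$. Taking the supremum over $\psi$ gives $G_r(t)\le q^{r-1}\e^{\lambda t}$. Restoring units turns $\lambda t$ into $9ht/4$, and $q<\e^{-1/2}$. The lower bound on $v_*$ was shown in Section \ref{sec:extremal}.
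\end{proof}

\section{Epilogue}\label{sec:epilogue}
We close with the questions left open.

(\emph1) Is $v_*=4h$? We have neither proved nor disproved this. Theorem \ref{thm:two} shows that at distance two, no choice of interactions, ancillas or initial state can outperform free fermions. At large distance we know only that any advantage in velocity is at most a factor of $9/8$.

(\emph2) The constant $4.5$ is not claimed to be optimal, even for our method. One evident loss is in (\ref{eq:drift}), where $Q$ is allowed to rotate at full speed. In the free fermion chain, the corresponding operator is spread over many sites and rotates more slowly. Recovering this loss would seem to require control of longer nested sequences of reflections, which we have not achieved.

(\emph3) Theorem \ref{thm:chain} uses the ordering of a chain, whereas Theorem \ref{thm:paths} holds on all factor graphs. It is natural to ask whether the angle method extends to path sums in higher dimensions, and whether damping can be combined with the commutativity graphs of \cite{WH}.

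(\emph4) We have not revisited the zero-mean random ensembles of \cite{CL}. Logarithmic lower bounds on their scrambling time were established in \cite{Lucas,Chen}.

\end{document}
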